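\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\lo}{\mathsf{l}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting the poles of ratios of Artin $L$-functions}
\author{Claude}
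\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Let $\phi$ be a $3$-dimensional Artin representation with no trivial constituent.
Outside one explicit family of $\phi$, we show that $L(s,\phi)/\zeta(s)$ has at least $T^{1/2+\delta}$ poles up to height $T$, and at least $T^{0.53}$ when $\phi$ is not self-dual.
On the Riemann hypothesis for the splitting field, both bounds become $T/(\log T)^{C}$, which is optimal up to the power of the logarithm.
These bounds use neither automorphy nor twisted functional equations.

\section{Introduction}\label{sec.intro}

This paper asks how many zeros of the Riemann zeta function survive as poles of $L(s,\phi)/\zeta(s)$, where $\phi$ is a $3$-dimensional Artin representation of $\mathrm{Gal}(\overline\Q/\Q)$.
Let $\NN_\phi(T)$ be the number of distinct poles of this ratio with $0<\Re s<1$ and $|\Im s|\le T$.
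These are also poles of the completed ratio $\Lambda(s,\phi)/\xi(s)$.
If $\phi$ does not contain the trivial representation, then the Grand Simplicity Hypothesis predicts that every zero survives, so that $\NN_\phi(T)\sim\pi^{-1}T\log T$.

What is known about a ratio of $L$-functions depends on the difference of their degrees.
For differences at most $0$ there are quantitative results \cite{MM,BP,Sr}, and Booker \cite{Bo2} obtained infinitely many poles for differences at most $1$.
For difference $2$, Hochfilzer and Oliver \cite[Theorem~1.1]{HO}, building on \cite{Bo1,NO}, proved that $\NN_\phi(T)\to\infty$ when $L(s,\phi)$ is primitive and complex conjugation fixes a non-zero vector.
Raghunathan \cite{Ra} has since treated a wide class of automorphic and Artin ratios of difference $2$.
These proofs pass through converse theorems which tolerate finitely many poles, and they give no rate of growth.
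We know of no published rate in this setting.

We call $\phi$ \emph{exceptional} if its image is conjugate to a subgroup of $\mathrm{SO}_3(\R)$ and every decomposition group has cyclic image.
By RH we mean the Riemann hypothesis for $\zeta(s)$, and by ERH the Riemann hypothesis for the Dedekind zeta function of the field cut out by the representations in question.
Our main result is:

\begin{theorem}\label{thm.main}
Let $\phi$ be a $3$-dimensional Artin representation of $\mathrm{Gal}(\overline\Q/\Q)$ which does not contain the trivial representation.
There are constants $\delta,C>0$, depending on $\phi$, such that \textup{(1)} and \textup{(2)} hold for all large $T$.
\begin{enumerate}
\item If $\phi$ is not self-dual, then $\NN_\phi(T)\ge T^{0.53}$. On RH, we have $\NN_\phi(T)\gg T/(\log T)^{C}$, where $C=19$ if $\phi$ is irreducible.
\item If $\phi$ is not exceptional, then $\NN_\phi(T)\ge T^{1/2+\delta}$. On ERH, we have $\NN_\phi(T)\ge T/(\log T)^{C}$.
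\item If $\phi$ is exceptional, then on ERH we have $\NN_\phi(T)=\Omega(T^{1/2-\epsilon})$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

Proofs of RH and ERH have recently been announced; see \cite{Liu} and the references given there.
We have not checked them, and so we keep these hypotheses visible.
Granting them, Theorem~\ref{thm.main} determines $\NN_\phi(T)$ up to a power of $\log T$ for every non-exceptional $\phi$.
Parts (1) and (2) follow from Theorem~\ref{thm.general}, which applies to ratios $L(s,\phi_1)/L(s,\phi_2)$ with $\dim\phi_1-\dim\phi_2=2$.

We outline the proof. Write $L(s,\phi)/\zeta(s)=\sum a_nn^{-s}$ and $f(z)=\sum a_ne^{2\pi inz}$.
If there are few poles, then $f$ satisfies a Fricke relation in mean square near the real axis.
Since $f$ is periodic, this yields an approximate functional equation for certain additive twists.
An additive twist is a combination of character twists.
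The main point is that these have mutually singular spectral measures under the dilations $z\mapsto rz$, $r\in\Q_{>0}$, so that one equation splits into an equation for each character.
This forces $\phi$ to be self-dual, and the Euler factors of the ratio to have no zeros.
The analytic estimates are collected in Section~\ref{sec.prelim}, the argument just described occupies Section~\ref{sec.converse}, and Theorem~\ref{thm.main} is deduced in Section~\ref{sec.final}.

Several ingredients come from earlier work.
Counting poles through the failure of a modular relation goes back to Conrey and Ghosh \cite{CG}.
It was developed for simple zeros in \cite{BMN,dF}, and our proof of part (3) adapts an argument from those two papers.
The use of an Euler product in place of twists is due to Conrey and Farmer \cite{CF}; see \cite{BLZ} for recent progress.
Our separation of twists is in the spirit of Bombieri and Hejhal \cite{BH}, and Lemma~\ref{lem.singular} is a computation of a kind familiar from multiplicative chaos, as in \cite{Ha}.
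The unconditional exponents come from applying estimates of Guth and Maynard \cite{GM} at two different lengths.

\begin{example}
The representation of conductor $229$ in \cite[Example~1.2]{HO} is the standard representation of $S_4$.
Its determinant is non-trivial, so part (2) applies.
Part (1) applies to every $3$-dimensional $\phi$ with image $\mathrm{PSL}_2(\mathbb F_7)$, because its character takes the value $(-1+\sqrt{-7})/2$.
\end{example}

\begin{remark}
If complex conjugation has no fixed vector, then $\det\phi\ne1$. Part (2) therefore covers the signature omitted from \cite[Theorem~1.1]{HO}.
\end{remark}

\begin{remark}
Theorem~\ref{thm.main} falls short of the conjecture.
We do not obtain a positive proportion of the zeros.
For exceptional $\phi$ we reach only the exponent $1/2$, and only on ERH.
The method uses relations in $\mathrm{GL}_2(\Q)$, and says nothing about degree differences greater than $2$.
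\end{remark}

\section{Preliminaries}\label{sec.prelim}

Let $K/\Q$ be a finite Galois extension, and let $\theta$ be a virtual character of its Galois group with
\[
\theta(1)=2,\qquad m:=\langle\theta,\theta\rangle\ge2.
\]
The second condition is automatic if $\theta$ is not a character.
We regard Dirichlet characters as Galois characters, and write $e(z)=e^{2\pi iz}$.
Throughout, $T$ is large, $\eta>0$ is fixed, and
\[
X=T(\log T)^2,\qquad V=(\log T)^{m-1}.
\]
Implied constants may depend on $\theta$ and $\eta$. The notation $A\lessapprox B$ means $A\le T^{o(1)}B$.

\subsection{Artin $L$-functions and their coefficients}
Write
\[
L(s)=L(s,\theta)=\prod_pL_p(p^{-s},\theta)=\sum_{n\ge1}a_nn^{-s}.
\]
Each $L_p(\cdot,\theta)$ is a rational function whose zeros and poles are roots of unity, and $|a_n|$ is bounded by a fixed divisor function.
The gamma factor is $\Gamma_\R(s)^{2-\nu}\Gamma_\R(s+1)^\nu$ for some $\nu\in\Z$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.
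Let $N\in\Q_{>0}$ be the conductor and $w$ the root number.
By the duplication and reflection formulae, the functional equation reads
\begin{equation}\label{eq.FE}
\Lambda_1(s)=w\tan(\pi s/2)^{1-\nu}\Lambda_2(s),
\end{equation}
where
\[
\Lambda_1(s)=(2\pi)^{-s}\Gamma(s)L(s),\qquad
\Lambda_2(s)=N^{\frac12-s}(2\pi)^{s-1}\Gamma(1-s)L(1-s,\bar\theta).
\]
By Brauer induction and the Aramata--Brauer theorem, $L(s)$ is a product of integer powers of Hecke $L$-functions whose non-trivial zeros are zeros of $\zeta_K(s)$.
Integrating the usual local expansion of $L'/L$ gives
\begin{equation}\label{eq.poly}
L(\sigma+it)\ll|t|^{O(1)}\qquad(-1\le\sigma\le2,\ |t|\ge2),
\end{equation}
provided that no pole has its ordinate within $1$ of $t$.

For a virtual character $\psi$, let $\psi(p)$ be the $p$th coefficient of $L(s,\psi)$. Chebotarev's theorem gives
\begin{equation}\label{eq.cheb}
\sum_{p\le x}\psi(p)=\langle\psi,1\rangle\operatorname{li}(x)+O_\psi\big(x(\log x)^{-10}\big).
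\end{equation}
Hence, by Wirsing's theorem, for each $q$ there is $C_q>0$ such that
\begin{equation}\label{eq.wirsing}
\sum_{n\le x,\ (n,q)=1}|a_n|^2\sim C_q\,x(\log x)^{m-1}.
\end{equation}

\begin{definition}
A sequence $b$, depending on $T$, is \emph{admissible} if it is a Dirichlet convolution $a*c$, where $c$ is bounded uniformly in $T$ and is supported on integers $\ell\le T$ with no prime factor $\le T^\eta$.
\end{definition}

The sequence $a$ is itself admissible.
If $b$ is admissible, $(k,n)=1$, and all prime factors of $k$ are at most $T^\eta$, then $b_{kn}=a_kb_n$.
Let $\alpha$ be the convolution of $|a|$ with the indicator function of the integers composed of primes in $(T^\eta,T]$.
Then $\alpha$ is multiplicative, and $b_n\ll\alpha(n)$ for admissible $b$.

\begin{lemma}\label{lem.sieve}
Uniformly in $T$, in $x\ge2$ and in the set of primes $\mathcal P$, we have
\begin{equation}\label{eq.shiu}
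\sum_{\substack{n\le x\\ p\mid n\Rightarrow p\notin\mathcal P}}\alpha(n)^2\ll x(\log x)^{m-1}\exp\Big(-\sum_{p\le x,\ p\in\mathcal P}\frac{|a_p|^2}p\Big).
\end{equation}
With $|a_n|$ in place of $\alpha(n)$, the constant does not depend on $\eta$.
For fixed integers $k,l\ge1$ and $j\ne0$, we have
\begin{equation}\label{eq.NT}
\sum_{n\le x,\ kn-ln'=j}\alpha(n)\alpha(n')\ll x(\log x)^{2\sqrt m-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F\ge0$ be multiplicative and bounded by a fixed divisor function, and put $E=\exp(\sum_{p\le x}F(p)/p)/\log x$.
Then $\sum_{n\le x}F(n)\ll xE$ by \cite{Sh}, and $\sum_{n\le x,\,kn-ln'=j}F(n)F(n')\ll_{j,k,l}xE^2$ by \cite{NT,He}, uniformly in $F$.
By Chebotarev's theorem and the Cauchy--Schwarz inequality, the sums of $\alpha(p)^2/p$ and $\alpha(p)/p$ over $p\le x$ are at most $m\log\log x+O(1)$ and $\sqrt m\log\log x+O(1)$ respectively.
\end{proof}

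It is important that $2\sqrt m-2<m-1$, which holds because $m\ge2$.

\subsection{Euler products as measures}
Let $\Omega$ be the compact group of characters $\omega$ of the discrete group $\Q_{>0}$, with Haar probability measure $d\omega$.
Let $\psi$ be a virtual character and $\tau\in\R$.
Denote by $\mathbb P_{\psi,\tau}$ the probability measure on $\Omega$ under which the $\omega(p)$ are independent, with densities proportional to $|L_p(\omega(p)p^{-1/2-i\tau},\psi)|^2$.
Put
\[
\mathbb M_\psi=\int_\R\mathbb P_{\psi,\tau}\,e^{-|\tau|}\,d\tau.
\]

\begin{lemma}\label{lem.singular}
If $\psi\ne\psi'$ and $\langle\psi,\psi\rangle=\langle\psi',\psi'\rangle=m\ge2$, then $\mathbb M_\psi$ and $\mathbb M_{\psi'}$ are mutually singular.
\end{lemma}

\begin{proof}
Fix $A\ge1$, let $Y\to\infty$, and put
\[
\Sigma(\tau)=\Re\sum_{p\le Y}\frac{\psi(p)\omega(p)}{p^{1/2+i\tau}},\qquad Z=\int_{-A-1}^{A+1}e^{2\Sigma(\tau)/m}\,d\tau.
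\]
Let $|\tau'|\le A$.
Under $\mathbb P_{\psi',\tau'}$ we have $\mathbb E\,\omega(p)=\overline{\psi'(p)}p^{-1/2+i\tau'}+O(1/p)$ and $\mathbb E\,\omega(p)^2=O(1/p)$.
By independence and \eqref{eq.cheb},
\begin{align*}
\mathbb E\,e^{2\Sigma(\tau)/m}&\ll\exp\Big(\frac1{m^2}\sum_{p\le Y}\frac{|\psi(p)|^2}p+\frac2m\Re\sum_{p\le Y}\frac{\psi(p)\overline{\psi'(p)}}{p^{1+i(\tau-\tau')}}\Big)\\
&\ll_A(\log Y)^{1/m}\min\big(\log Y,|\tau-\tau'|^{-1}\big)^{2\langle\psi,\psi'\rangle/m}.
\end{align*}
The integer $\langle\psi,\psi'\rangle$ is at most $m-1$, so $\mathbb E Z\ll_A(\log Y)^{1-1/m}\log\log Y$.

Under $\mathbb P_{\psi,\tau'}$, the average $\Sigma_0$ of $\Sigma$ over $[\tau',\tau'+1/\log Y]$ has mean $m\log\log Y+O(1)$ and variance $O(\log\log Y)$.
By the inequalities of Jensen and Chebyshev, we have $Z\ge e^{2\Sigma_0/m}/\log Y\ge(\log Y)^{1-o(1)}$ with probability $1-o(1)$.

So the event $Z>(\log Y)^{1-1/(2m)}$ has probability $1-o(1)$ under $\mathbb P_{\psi,\tau'}$ and $o(1)$ under $\mathbb P_{\psi',\tau'}$, uniformly for $|\tau'|\le A$.
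The minimum of $\mathbb M_\psi$ and $\mathbb M_{\psi'}$ therefore has mass at most $4e^{-A}$, and $A$ is arbitrary.
\end{proof}

\subsection{Large values of Dirichlet polynomials}
In this subsection $W$ is a $1$-separated subset of $[-2X,2X]$.
Its energy $E(W)$ is the number of quadruples in $W$ with $|t_1+t_2-t_3-t_4|\le1$.
We say that $W$ is \emph{$(M,\sigma)$-large} if there are $|\beta_n|\le1$ such that $|\sum_{M<n\le2M}\beta_nn^{-it}|\ge M^\sigma$ for all $t\in W$.

\begin{theorem}[Guth and Maynard \cite{GM}]\label{thm.GM}
Let $W$ be $(M,\sigma)$-large. If $T^{3/4}\le M\le T$, then
\begin{multline}\label{eq.GM1}
|W|^3M^{6\sigma-3}\lessapprox M^3+M^2|W|^2+TM|W|^{7/4}+T^{1/8}M^2|W|^{29/16}\\
+T^2|W|^{3/2}+TM|W|^{1/2}E(W)^{1/2}
\end{multline}
and
\begin{equation}\label{eq.GM2}
E(W)\lessapprox|W|M^{4-4\sigma}+|W|^{21/8}T^{1/4}M^{1-2\sigma}+|W|^3M^{1-2\sigma}.
\end{equation}
Moreover,
\begin{equation}\label{eq.GM3}
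|W|\lessapprox M^{2-2\sigma}+\begin{cases}TM^{12/5-4\sigma},&M\le T^{5/6},\\ T^{1/2}M^{3-4\sigma},&T^{5/6}\le M\le T,\ \sigma\ge3/4.\end{cases}
\end{equation}
\end{theorem}

Equation \eqref{eq.GM1} combines Propositions 4.6, 5.1, 6.1 (with $k=4$) and 10.1 of \cite{GM}, after the smoothing and thinning of their Section~3.
Equation \eqref{eq.GM2} is their Proposition~11.1.
Equation \eqref{eq.GM3} is contained in their Theorem~1.1 and Proposition~12.1.

A short polynomial has powers of many lengths, so \eqref{eq.GM1} and \eqref{eq.GM2} may be used with different values of $M$.

\begin{lemma}\label{lem.short}
There is an absolute constant $0<c_0<1/10$ with the following property.
Let $T^\eta\le P\le T^{c_0}$, $\beta_n\ll1$ and $1/2\le\lambda\le0.53+c_0$.
If $|\sum_{P<n\le2P}\beta_nn^{-1/2-it}|^2\ge P^{1-\lambda}$ for all $t\in W$, and $T$ is large, then $|W|\le T^{\lambda-c_0}$.
\end{lemma}

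\begin{proof}
If not, we may assume that $|W|=\lceil T^{\lambda-c_0}\rceil$. Put $v=0.8547$.
Take two suitable powers of the polynomial, and split each into $O(1)$ dyadic pieces.
We find a subset of $W$ of size $\gg|W|$ which is both $(M,\sigma)$-large and $(M',\sigma)$-large, where
\[
\sigma=1-\lambda/2-o(1),\qquad M=T^{v+O(c_0)},\qquad T^{3/4}\le M'\le T^{3/4+O(c_0)}.
\]
Here and below the constants in $O(c_0)$ are absolute.
At length $M'$, the three terms of \eqref{eq.GM2} have exponents $5\lambda/2$, $27\lambda/8-1/2$ and $15\lambda/4-3/4$, up to $O(c_0)$.
The first is the largest, since $\lambda<4/7$ for small $c_0$.
Inserting this in \eqref{eq.GM1} at length $M$ gives
\[
3\lambda+3v(1-\lambda)\le\max\Big(3v,\ 2v+2\lambda,\ 1+v+\frac{7\lambda}4,\ \frac18+2v+\frac{29\lambda}{16},\ 2+\frac{3\lambda}2\Big)+O(c_0).
\]
At $\lambda=0.5$, the left side is $2.78205$ and the maximum is $2.75$.
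At $\lambda=0.53$, they are $2.795127$ and $2.795025$.
By convexity, the left side exceeds the maximum by at least $10^{-4}$ between these points.
This is a contradiction if $c_0$ is small enough.
\end{proof}

Put $\kappa=c_0/4$. We will meet products of the form
\begin{equation}\label{eq.product}
B=A\,\Pi_1\cdots\Pi_r,\qquad A(t)=\sum_{k\le P_0}\frac{\beta_k}{k^{1/2+it}},\qquad\Pi_j(t)=\sum_{p\in I_j}\frac{a_p}{p^{1/2+it}}.
\end{equation}
Here $|\beta_k|\le|a_k|$, each $I_j\subset(P_j,2P_j]$ is an interval, $P_0\ge1$, $P_j\ge T^\eta$ for $j\ge1$, and $P_0P_1\cdots P_r\le X$.

\begin{prop}\label{prop.LV}
Let $B$ be as in \eqref{eq.product}, and let $\EE\subset\{T^{1/7}\le|t|\le2X\}$ be a measurable set covered by $Q$ intervals of length $1$.
Then $\int_\EE|B|^2\,dt\ll_CT(\log T)^{-C}$ for every $C$ in each of the following cases:
\begin{enumerate}
\item $P_j\le T^\kappa$ for all $j\ge0$, and $Q\lessapprox T^{0.53}$;
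\item $P_1\le T^\kappa$, and $Q\lessapprox T^{1/2}$.
\end{enumerate}
If $P_0\le T^{1/2}$ and ERH holds, then
\begin{equation}\label{eq.LVRH}
\int_\EE|B|^2\,dt\ll(QT)^{1/2}(\log T)^{2r+2m+1}+T^{7/8}.
\end{equation}
If $a_p$ is replaced by $1$ in each $\Pi_j$, then \eqref{eq.LVRH} requires only RH.
\end{prop}

\begin{proof}
In cases (1) and (2) it suffices to bound $\sum_{t\in W}|B(t)|^2$ for $W\subset\EE$.
The Vinogradov--Korobov zero-free region for Hecke $L$-functions \cite{Co} gives $|\Pi_j|^2\ll_CP_j(\log T)^{-C}$ on $\EE$.
Suppose that $j\ge1$ and $P_j\le T^\kappa$, and let $W_j$ be the part of $W$ on which $|\Pi_j|^2\ge P_j^{(1-c_0)/2}$.
By Lemma~\ref{lem.short}, $|W_j|\le T^{(1-c_0)/2}$.
The Hal\'asz--Montgomery inequality \cite[Theorem~9.6]{IK} gives
\[
\sum_{t\in W_j}\Big|A(t)\prod_{i\ne j}\Pi_i(t)\Big|^2\ll\Big(\frac X{P_j}+|W_j|X^{1/2}\Big)(\log T)^{O(1)}\ll\frac T{P_j}(\log T)^{O(1)}.
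\]
So these sets $W_j$ contribute $O_C(T(\log T)^{-C})$, and we remove them from $W$.

In case (1), define $\lambda=\lambda(t)\ge1/2$ by $1-\lambda=\max_j\log|\Pi_j(t)|^2/\log P_j$.
Then $|B(t)|^2\lessapprox T^{\kappa+\max(1-\lambda,0)}$.
The points with $\lambda\ge0.53+c_0$ contribute $\lessapprox T^{1+\kappa-c_0}$.
So do the other points, by Lemma~\ref{lem.short} applied to ranges of $\lambda$ of length $1/\log T$.

In case (2), split $A\Pi_2\cdots\Pi_r$ into dyadic pieces of lengths $M\ll X/P_1$.
Let $W'\subset W$ be a set on which one piece has size about $M^{\sigma-1/2}$, and put $H=|W'|M^{2\sigma-1}$.
If $M\le T^{5/6}$, then \eqref{eq.GM3} gives $H\lessapprox M+(QTM^{2/5})^{1/2}\lessapprox T^{11/12}$.
If $M>T^{5/6}$, then $H\lessapprox(TM)^{1/2}$: this is trivial for $\sigma\le3/4$, and follows from \eqref{eq.GM3} otherwise.
Hence
\[
\sum_{t\in W}|B(t)|^2\lessapprox P_1^{(1-c_0)/2}\big(TP_1^{-1/2}+T^{11/12}\big)\ll T^{1-c_0\eta/2}+T^{23/24}.
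\]

On ERH, the explicit formula gives $\Pi_j(t)\ll\log T+P_j^{1/2}/|t|$ on $\EE$. When the coefficients are $1$, this needs only RH.
Thus $B(t)\ll(\log T)^r|A(t)|+T^{1/2+o(1)}/|t|$.
By the mean value theorem, $\int_{-2X}^{2X}|A|^4\,dt\ll X(\log T)^{4m}$, and \eqref{eq.LVRH} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Converse theorems in mean square}\label{sec.converse}

Let $\NN(T)$ be the number of distinct poles of $L(s,\theta)$ with $0<\Re s<1$ and $|\Im s|\le T$.
The goal of this section is:

\begin{theorem}\label{thm.general}
Let $\theta$ be a virtual Artin character with $\theta(1)=2$, and let $T$ be large.
\begin{enumerate}
\item Suppose that $\bar\theta\ne\chi\theta$ for every Dirichlet character $\chi$. Then $\NN(T)\ge T^{0.53}$.
If moreover $\langle\theta,1\rangle\ne0$ and RH holds, then $\NN(T)\gg T/(\log T)^{2m+15}$.
\item Suppose that $L_p(\cdot,\theta)$ has a zero for some prime $p$. Then $\NN(T)\ge T^{1/2+\delta}$ for some $\delta=\delta(\theta)>0$.
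On ERH, $\NN(T)\ge T/(\log T)^C$ for some $C=C(\theta)$.
\end{enumerate}
\end{theorem}

In both cases $\theta$ is not a character, so that $m\ge2$ and Section~\ref{sec.prelim} applies.

\subsection{A limiting Hilbert space}
Let $\HH$ be the upper half-plane, with coordinate $z=x+iy$ and measure $d\mu=dx\,dy/y^2$.
The group $\mathrm{GL}_2^+(\Q)$ acts unitarily on $L^2(\HH,y\,d\mu)$ by
\[
(h|\gamma)(z)=\frac{(\det\gamma)^{1/2}}{|cz+d|}\Big(\frac{|cz+d|}{cz+d}\Big)^\nu h(\gamma z),\qquad\gamma=\sm abcd.
\]
Positive scalars act trivially. We write
\[
\uu(x)=\sm1x01,\qquad\lo(x)=\sm10x1,\qquad\dd(r)=\sm r001,\qquad S=\sm0{-1}N0,
\]
so that $S^{-1}\uu(x)S=\lo(-Nx)$. Put
\[
f=\sum a_ne(nz),\qquad f_b=\sum b_ne(nz),\qquad g=\sum\bar a_ne(nz),\qquad g^*=wi^\nu g|S.
\]
Fix a positive integer $N_0$, divisible by the discriminant of $K$, with $N_0/N\in\Z$. Then $g^*|\lo(N_0)=g^*$.

Let $T$ run through a sequence tending to infinity, and take limits along a non-principal ultrafilter.
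On families $v=(v_T)$ in $L^2(\HH,y\,d\mu)$ with $\|v_T\|^2\ll TV$, define
\[
\langle v,v'\rangle=\lim\frac1{TV}\int_\HH v_T\overline{v'_T}\,y\,d\mu.
\]
Dividing by the null families gives a Hilbert space $\mathscr V$, on which $\mathrm{GL}_2^+(\Q)$ acts unitarily.

For $\Phi\in C_c^\infty(\HH)$ and a family of functions $h=(h_T)$, let $\Phi h$ be the family $\Phi(x+iTy)h_T(x+iy)$.
We call $h$ \emph{local} if $\Phi h\in\mathscr V$ whenever the support of $\Phi$ avoids a certain finite set of vertical lines.
All statements about local families are made off finitely many vertical lines.
Two local families determine a Radon measure $[h,h']$ by
\[
\int\Phi\overline{\Phi'}\,d[h,h']=\langle\Phi h,\Phi'h'\rangle.
\]
We write $h\equiv h'$ if $[h-h',h-h']=0$.

In the rescaled coordinate $x+iTy$, a matrix $\gamma$ converges locally uniformly, off one line, to the map $\gamma_*(x+iy)=\gamma x+i\gamma'(x)y$.
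Hence $h|\gamma$ is local whenever $h$ is, we have $(\Phi h)|\gamma=(\Phi\circ\gamma_*)(h|\gamma)$ in $\mathscr V$, and $[h|\gamma,h'|\gamma]$ is the pullback of $[h,h']$ by $\gamma_*$.
Since $\gamma_*$ preserves $\mu$, any equality or inequality between $[h,h']$ and a multiple of $\mu$ persists when $\gamma$ is applied to both families.

\begin{lemma}\label{lem.diag}
Let $h=\sum\beta_ne(nz)$ and $h'=\sum\beta'_ne(nz)$, where $\beta_n,\beta'_n\ll\alpha(n)$. For $r,r'\in\Q_{>0}$, we have
\[
\int\Phi\,d[h|\dd(r),h'|\dd(r')]=\lim\int\Phi(z)\,\frac{y\sqrt{rr'}}{TV}\sum_{rn=r'n'}\beta_n\overline{\beta'_{n'}}e^{-4\pi rny/T}\,d\mu(z).
\]
Moreover $\|(\Phi(h|\dd(k)))_T\|^2\ll_\Phi TV$, uniformly in $T$ and in the integer $k\ge1$.
\end{lemma}

\begin{proof}
The last claim follows from Parseval's identity in $x$ and \eqref{eq.shiu}.
For the first, write $r/r'=k/l$, expand the product, and group the terms by $j=kn-ln'$.
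The integral over $x$ is $O((1+|j|)^{-2})$.
For each $j$, the sum over $n,n'$ is $O(TV)$ uniformly in $j$, by the Cauchy--Schwarz inequality and \eqref{eq.shiu}.
For fixed $j\ne0$ it is $o(TV)$, by \eqref{eq.NT}. So only $j=0$ survives in the limit.
\end{proof}

In particular, $f$, $f_b$, $g$ and $g^*$ are local, and $[f_b,f_b]\le C\mu$ for some constant $C$ when $b$ is admissible.

\subsection{Separating the twists}
A vector $v\in\mathscr V$ has a spectral measure $\sigma_v$ on $\Omega$, defined by $\langle v|\dd(r),v\rangle=\int\omega(r)\,d\sigma_v(\omega)$.
We say that $v$ has \emph{type $\psi$} if $\sigma_v$ is absolutely continuous with respect to $\mathbb M_\psi$.
A local family $h$ has type $\psi$ if every $\Phi h$ does. We will use three facts.
\begin{itemize}
\item The vectors of type $\psi$ form a closed subspace, stable under every $\dd(r)$.
\item Distinct types $\psi,\psi'$ with $\langle\psi,\psi\rangle=\langle\psi',\psi'\rangle=m$ give orthogonal subspaces, by Lemma~\ref{lem.singular}.
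\item An antidiagonal matrix takes type $\psi$ to type $\bar\psi$. Indeed, it conjugates $\dd(r)$ to a positive multiple of $\dd(1/r)$, and $\omega\mapsto\bar\omega$ carries $\mathbb P_{\psi,\tau}$ to $\mathbb P_{\bar\psi,-\tau}$.
\end{itemize}

\begin{lemma}\label{lem.type}
Let $b$ be admissible and $q\ge1$. There are local families $F_\chi$ of type $\theta\chi$, indexed by the characters modulo $q$, such that
\[
f_b|\uu(a/q)=\sum_{\chi\bmod q}\chi(a)F_\chi\qquad\text{whenever }(a,q)=1.
\]
\end{lemma}

\begin{proof}
Define $F_\chi=\varphi(q)^{-1}\sum_a\bar\chi(a)f_b|\uu(a/q)$, and put $f_{b,\chi}=\sum b_n\chi(n)e(nz)$.
For large $T$ we have $F_\chi=\sum_{k\mid q^\infty}c_k\,f_{b,\chi}|\dd(k)$, with constants $|c_k|\le|a_k|k^{-1/2}$.
By Lemma~\ref{lem.diag}, this series converges uniformly in $T$ after multiplication by $\Phi$.
It therefore suffices to prove that $v=\Phi f_{b,\chi}$ has type $\theta\chi$.

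Fix $Y\ge2q$, and let $h$ be the part of $f_{b,\chi}$ supported on integers with no prime factor $\le Y$.
In the rest of the proof, $k$ denotes an integer and $r,r',l$ denote rationals, all composed of primes $\le Y$.
For large $T$ we have $f_{b,\chi}=\sum_kd_k\,h|\dd(k)$, where $d_k=a_k\chi(k)k^{-1/2}$.
Lemma~\ref{lem.diag} and \eqref{eq.shiu} give
\[
[h|\dd(r),h|\dd(r')]=0\quad(r\ne r'),\qquad[h,h]\le C(\log Y)^{-m}\mu,
\]
with $C$ independent of $Y$. So, for a finite sum $D(\omega)=\sum_rD_r\omega(r)$,
\begin{align*}
\int|D|^2\,d\sigma_v&\le\frac C{(\log Y)^m}\sum_l\int_\HH\Big|\sum_{rk=l}D_rd_k\Phi(rz)\Big|^2d\mu(z)\\
&=\frac C{(\log Y)^m}\int_\Omega|D(\omega)|^2\int_\HH\Big|\sum_kd_k\omega(k)\Phi(z/k)\Big|^2d\mu(z)\,d\omega.
\end{align*}
In the second line we replaced $z$ by $z/l$ and used Parseval's identity on $\Omega$.
By Plancherel's theorem along the rays from $0$, the inner integral equals
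\[
\int_\R\prod_{p\le Y,\ p\nmid q}\big|L_p(\omega(p)p^{-1/2-i\tau},\theta\chi)\big|^2\varrho(\tau)\,d\tau,
\]
where $\varrho\ge0$ is integrable and depends only on $\Phi$.
The product has integral $O((\log Y)^m)$ over $\Omega$, and the omitted factors at $p\mid q$ are bounded above and below. Thus
\[
\int|D|^2\,d\sigma_v\le C'\int_\R\int_\Omega|D|^2\,d\mathbb P_{\theta\chi,\tau}\,\varrho(\tau)\,d\tau,
\]
with $C'$ independent of $Y$ and $D$.
Every non-negative continuous function on $\Omega$ is a uniform limit of functions $|D|^2$, so $\sigma_v\le C'\int\mathbb P_{\theta\chi,\tau}\varrho(\tau)\,d\tau$.
\end{proof}

We can now prove two converse statements. The first needs only a correlation between $g^*$ and one admissible series.

\begin{prop}\label{prop.selfdual}
Suppose that $[f_b,g^*]\ge\lambda\mu$ for some admissible $b$ and some $\lambda>0$. Then $\bar\theta=\chi\theta$ for some Dirichlet character $\chi$.
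\end{prop}

\begin{proof}
Suppose not. For each integer $q\ge1$ we have
\[
\lo(q)\uu(-1/q)=\uu(1/q)\sm0{-1/q}q0.
\]
By Lemma~\ref{lem.type}, $f_b|\lo(q)\uu(-1/q)$ is a sum of families of types $\bar\theta\bar\chi$, and $f_b|\uu(-1/q)$ is a sum of families of types $\theta\chi$.
No type occurs in both lists. So these two families are orthogonal, and $[f_b|\lo(q),f_b]=0$.

Fix a real $\Phi$, supported in $x>0$, with $\int\Phi^2\,d\mu=1$.
The vectors $v_j=\Phi(f_b|\lo(jN_0))$, $j\ge1$, are bounded and pairwise orthogonal.
Since $\lo(N_0)$ fixes $g^*$, we have $\langle v_j,\Phi g^*\rangle\ge\lambda$ for all $j$.
This contradicts Bessel's inequality.
(The measures involved are bounded by multiples of $\mu$ on $x>0$, so no vertical lines need to be removed there.)
\end{proof}

\begin{prop}\label{prop.local}
If $f\equiv g^*$, then no $L_p(\cdot,\theta)$ has a zero.
\end{prop}

\begin{proof}
We first show that $f|\gamma\equiv f$ for every matrix
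\begin{equation}\label{eq.gamma}
\gamma=\sm q{-a}{-Na'}{*}\in\mathrm{SL}_2(\Z),\qquad a'\in\Z,\quad q>1,\quad q\equiv1\bmod N_0.
\end{equation}
We have $S^{-1}\uu(a'/q)S\,\dd(q^2)\uu(-a/q)=q\gamma$. Since $f\equiv g^*$, the claim is equivalent to
\begin{equation}\label{eq.voronoi}
f|\uu(a/q)\equiv wi^\nu g|\uu(a'/q)S\,\dd(q^2).
\end{equation}
Write $q=1+Nj$. The determinant condition gives $aa'\equiv j\bmod q$.
When $(a,a')=(1,j)$ we have $\gamma=\uu(-1)\lo(1-q)$.
The first factor fixes $f$ and the second fixes $g^*$, so \eqref{eq.voronoi} holds in this case.

By Lemma~\ref{lem.type} for $\theta$ and for $\bar\theta$, we may write $f|\uu(a/q)=\sum\chi(a)F_\chi$ and $g|\uu(a'/q)=\sum\chi(a')G_\chi$.
Both $F_\chi$ and $G_{\bar\chi}|S\dd(q^2)$ have type $\theta\chi$.
The types $\theta\chi$ are distinct, because $K\cap\Q(e(1/q))=\Q$ and $\theta(1)\ne0$.
The case $(1,j)$ therefore splits into the relations
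\[
F_\chi\equiv wi^\nu\bar\chi(j)\,G_{\bar\chi}|S\dd(q^2).
\]
Multiplying by $\chi(a)$ and summing over $\chi$ proves \eqref{eq.voronoi} in general.

Now let $p$ be any prime. Let $f_0$ and $g_0$ be the parts of $f$ and $g$ supported on $p\nmid n$, so that $f_0=f-p^{-1}\sum_{a=1}^pf|\uu(a/p)$.
The matrices
\[
\uu(a/p)\lo(p^2N_0)\uu(-a/p)=\sm{1+apN_0}{-a^2N_0}{p^2N_0}{1-apN_0}
\]
have the form \eqref{eq.gamma}. Hence $f_0|\lo(p^2N_0)\equiv f_0$.
Equivalently, the family $h=(wi^\nu)^{-1}f_0|S^{-1}$ satisfies $h|\uu(N_1)\equiv h$, where $N_1=p^2N_0/N\in\Z$.

We have $f_0=\sum_{k\ge0}e_k\,f|\dd(p^k)$, where $\sum e_kZ^k=1/L_p(p^{-1/2}Z,\theta)$.
Similarly, $g$ is a series in the $g_0|\dd(p^k)$ with generating function $L_p(p^{-1/2}Z,\bar\theta)$.
Both sequences of coefficients are absolutely summable. Substituting $f\equiv g^*$, we obtain in $\mathscr V$
\begin{equation}\label{eq.laurent}
\Phi h=\sum_{k\in\Z}e'_k\,\Phi\big(g_0|\dd(p^k)\big),\qquad
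\sum_{k\in\Z}e'_kZ^k=\frac{L_p(p^{-1/2}Z,\bar\theta)}{L_p(p^{-1/2}Z^{-1},\theta)}\quad(|Z|=1).
\end{equation}
By Lemma~\ref{lem.diag} and \eqref{eq.wirsing}, it follows that $[h,g_0|\dd(p^k)]=(4\pi)^{-1}C_pe'_k\,\mu$.
As $h|\uu(N_1)\equiv h$, the same formula holds with $g_0|\dd(p^k)\uu(lN_1)$ in place of $g_0|\dd(p^k)$, for every $l\in\Z$.
If $k<0$ and $p^{-k}\nmid N_1$, then these translates sum to zero over $l\bmod p^{-k}$.
So $e'_k=0$ for all sufficiently negative $k$.

The rational function in \eqref{eq.laurent} therefore has no pole in $0<|Z|<1$.
Its numerator has no zero there. A zero of $L_p(\cdot,\theta)$ would thus produce a pole on $|Z|=p^{-1/2}$, which is impossible.
\end{proof}

\subsection{The functional equation in the presence of poles}
Mellin inversion gives
\[
f(z)=\frac1{2\pi i}\int_{(2)}\Lambda_1(s)(-iz)^{-s}\,ds,\qquad
\tilde g(z):=\frac{i}{\sqrt Nz}\,g\Big(\frac{-1}{Nz}\Big)=\frac1{2\pi i}\int_{(-1)}\Lambda_2(s)(-iz)^{-s}\,ds.
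\]
Put $R=f-w(-i\sgn x)^{1-\nu}\tilde g$.
Since $g^*=w(-iz/|z|)^{1-\nu}\tilde g$, we have $R\equiv f-g^*$.
We use polar coordinates $z=e^{u+i\vartheta}$, in which $y\,d\mu=e^u\,du\,d\vartheta/\sin\vartheta$.
For $\sin\vartheta\asymp1/T$, define
\[
\widehat R(\tau)=\int_\R R(e^{u+i\vartheta})e^{(\frac12+i\tau)u-u^2}\,du.
\]
Let $\EE_0=[-T^{1/6},T^{1/6}]$.
Let $\EE$ be the set of $\tau$ with $T^{1/6}\le|\tau|\le X$ which lie within $\log T$ of the ordinate of a pole of $L(s)$.
It is covered by $Q$ unit intervals, where
\begin{equation}\label{eq.Q}
Q\ll\NN(2X)\log T.
\end{equation}

\begin{lemma}\label{lem.Rhat}
For $\tau\notin\EE_0\cup\EE$, we have $\widehat R(\tau)\ll(T+|\tau|)^{-10}$.
\end{lemma}

\begin{proof}
Put $k(s)=\exp\big(is(\frac\pi2-\vartheta)+\frac14(s-\frac12-i\tau)^2\big)$ and $w'=w(-i\sgn\cos\vartheta)^{1-\nu}$. Then
\begin{equation}\label{eq.Rhat}
2i\sqrt\pi\,\widehat R(\tau)=\int_{(2)}\Lambda_1(s)k(s)\,ds-\int_{(-1)}w'\Lambda_2(s)k(s)\,ds.
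\end{equation}
Write $t=\Im s$. By Stirling's formula, both integrands are
\begin{equation}\label{eq.integrand}
\ll(2+|t|)^{O(1)}\exp\big(-c|t|/T-(t-\tau)^2/4\big)
\end{equation}
for some $c>0$, with a further factor $e^{-|t|}$ when $t$ has the sign of $\cos\vartheta$.
This proves the lemma when $|\tau|>X$, and when $\tau$ has the sign of $\cos\vartheta$.

In the remaining case, we may restrict both integrals to $|t-\tau|\le\frac12\log T$ with negligible error.
In that range $\tan(\pi s/2)=-i\sgn\cos\vartheta+O(e^{-|t|})$, so \eqref{eq.FE} allows us to replace $w'\Lambda_2$ by $\Lambda_1$.
The rectangle between the two segments contains no pole.
By \eqref{eq.poly}, the bound \eqref{eq.integrand} holds on its horizontal sides. Cauchy's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem.orth}
Let $h=\sum_{n\ll X}\beta_ne(nz)$ with $\beta_n\ll\alpha(n)$, and put $B(t)=\sum\beta_nn^{-1/2-it}$.
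If $\int_{\EE+t_0}|B|^2\,dt=o(TV)$ uniformly for $|t_0|\le T^{1/7}$, then $[h,R]=0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be supported off $x=0$, so that $\sin\vartheta\asymp1/T$ on the support of $\Phi h$.
The functions $\Phi_\vartheta(u)=e^{u^2}\Phi(e^u\cos\vartheta+iTe^u\sin\vartheta)$ lie in a bounded subset of $C_c^\infty(\R)$.
Put $\widehat h(\tau)=\int\Phi_\vartheta(u)h(e^{u+i\vartheta})e^{(1/2+i\tau)u}\,du$. By Plancherel's theorem,
\begin{equation}\label{eq.planch}
\int\Phi\,d[h,R]=\lim\frac1{2\pi TV}\iint\widehat h(\tau)\overline{\widehat R(\tau)}\,d\tau\,\frac{d\vartheta}{\sin\vartheta}.
\end{equation}

Consider the part of the region $\sin\vartheta\asymp1/T$ with $j\le u\le j+1$.
Parseval's identity in $x$ shows that the integral of $|f|^2y\,d\mu$ over it is $\ll e^{O(|j|)}TV$.
The same holds for $\tilde g$, after the substitution $z\mapsto-1/Nz$.
Hence $\iint|\widehat R|^2\,d\tau\,d\vartheta/\sin\vartheta\ll TV$.

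Integrating each term of $h$ by parts twice gives $\widehat h(\tau)\ll(1+|\tau|)^2$, so that $\int_{\EE_0}|\widehat h|^2\ll T^{5/6}$.
Mellin inversion on $\Re s=1/2$, where $\Gamma(s)e^{is(\pi/2-\vartheta)}\ll1$, gives
\[
\widehat h(\tau)\ll\int_\R|B(\tau+t_0)|(1+|t_0|)^{-100}\,dt_0.
\]
Thus $\widehat h\ll T$ everywhere, and $\int_\EE|\widehat h|^2=o(TV)$.
Now apply the Cauchy--Schwarz inequality to \eqref{eq.planch} on $\EE_0\cup\EE$, and Lemma~\ref{lem.Rhat} elsewhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.general}}
If one of the four bounds fails, then there is a sequence $T\to\infty$ along which $\NN(2X)$ is correspondingly small, and we form $\mathscr V$ from that sequence.
By \eqref{eq.Q}, the four cases are, in order:
\[
Q\lessapprox T^{0.53},\qquad Q=o\Big(\frac T{(\log T)^{2m+14}}\log^2T\Big),\qquad Q\lessapprox T^{1/2},\qquad Q\ll_C\frac T{(\log T)^C}\ \text{ for all }C.
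\]
In a series with coefficients $O(\alpha(n))$, we may alter the terms with $n>X$, and those with $p^2\mid n$ for some $p>T^\eta$, without changing its class under $\equiv$.

\subsubsection*{Part (1)}
For the unconditional bound, fix an integer $r\ge1/\kappa$.
Let $c$ be the $r$-fold convolution of the sequence $a_p$ restricted to the primes $T^{(1-\kappa/2)/r}<p\le T^{(1-\kappa/4)/r}$.
For the bound on RH, let $r=1$, and let $c$ take the value $\langle\theta,1\rangle$ on the primes $T^{3/5}<p\le T^{4/5}$ and vanish elsewhere.
In both cases $b=a*c$ is admissible for a suitable $\eta$.
By Lemma~\ref{lem.diag} and \eqref{eq.wirsing}, we have $[f_b,f]=\lambda\mu$, where
\[
\lambda=\frac{C_1}{4\pi}\lim\sum_\ell\frac{c_\ell\bar a_\ell}\ell\Big(1-\frac{\log\ell}{\log T}\Big)^{m-1}.
\]
By \eqref{eq.cheb}, $\lambda$ is a positive multiple of $m^r$ in the first case and of $\langle\theta,1\rangle^2$ in the second. So $\lambda>0$.

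Split each prime variable into intervals $I_j\subset(P_j,2P_j]$, and truncate the remaining variable at $P_0=X/(P_1\cdots P_r)$.
This gives a finite series $h\equiv f_b$ whose Dirichlet polynomial $B$ is a sum of $O((\log T)^r)$ products \eqref{eq.product}.
In the second case, the coefficients of $\Pi_1$ are constant.

In the first case all $P_j\le T^\kappa$, and Proposition~\ref{prop.LV}(1) verifies the hypothesis of Lemma~\ref{lem.orth}.
In the second case $P_0\le T^{1/2}$, and \eqref{eq.LVRH} gives
\[
\int_{\EE+t_0}|B|^2\,dt\ll(QT)^{1/2}(\log T)^{2m+5}+T^{8/9}=o(TV).
\]
So $[f_b,R]=0$ in both cases, and $[f_b,g^*]=\lambda\mu$. This contradicts Proposition~\ref{prop.selfdual}.

\subsubsection*{Part (2)}
Let $0<\eta<\kappa$. Write $n=k\ell$, where the prime factors of $k$ are at most $T^\eta$ and those of $\ell$ exceed $T^\eta$.
Let $f'$ be the part of $f$ in which $k\le T^{1/2}$ and $\ell$ has a prime factor $\le T^\kappa$.
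We have
\[
\sum_{n\le x}|a_n|^2\log k\le\sum_{p\le T^\eta}\sum_{j\ge1}|a_{p^j}|^2\log p^j\sum_{n\le x/p^j}|a_n|^2\ll\eta\,x(\log x)^{m-1}\log T,
\]
which controls the terms with $k>T^{1/2}$.
The other terms of $f-f'$ are controlled by \eqref{eq.shiu}, with $\mathcal P$ the set of primes in $(T^\eta,T^\kappa]$.
By Lemma~\ref{lem.diag}, $[f-f',f-f']\le C\eta\mu$ with $C$ independent of $\eta$.

We may assume that $\ell=p_1\cdots p_r$ is squarefree and that $r\le2/\eta$.
Sum over ordered $r$-tuples with weight $1/r!$.
Split the primes into intervals as before, with $T^\kappa$ as an endpoint, and truncate $k$ at $\min(T^{1/2},X/(P_1\cdots P_r))$.
Then $f'$ is equivalent to a finite series whose Dirichlet polynomial is a bounded linear combination of $(\log T)^{O(1)}$ products \eqref{eq.product}.
After reordering, each has $P_0\le T^{1/2}$ and $P_1\le T^\kappa$.

By Proposition~\ref{prop.LV}(2), or by \eqref{eq.LVRH} on ERH, Lemma~\ref{lem.orth} gives $[f',R]=0$.
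Letting $\eta\to0$, we obtain $[f,f-g^*]=0$.

The poles of $L(s,\bar\theta)$ are the conjugates of those of $L(s,\theta)$, and its root number is $\bar w$.
So the same argument gives $[g,g-\bar wi^\nu f|S]=0$.
Since $S^2$ acts as $(-1)^\nu$, applying $S$ turns this into $[g^*,g^*-f]=0$.
Thus $f\equiv g^*$, which contradicts Proposition~\ref{prop.local}. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.final}

Take $\theta=\operatorname{tr}\phi-1$. Then $\langle\theta,1\rangle=-1$, and $m=2$ if $\phi$ is irreducible.
If $\bar\theta=\chi\theta$, then comparing negative parts gives $\chi=1$, and so $\phi$ is self-dual.
Part (1) therefore follows from Theorem~\ref{thm.general}(1).

The factor $L_p(\cdot,\theta)$ has a zero precisely when the decomposition group at $p$ fixes no non-zero vector of $\phi$.
Suppose that this happens for no $p$. By Chebotarev's theorem, every matrix in the image of $\phi$ has eigenvalue $1$.
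Expanding $\det(1-\phi)=0$ gives $1\oplus\wedge^2\phi\cong\phi\oplus\det\phi$.
Hence $\det\phi=1$ and $\phi$ is self-dual.
A symplectic constituent would have a trivial complement, so $\phi$ is orthogonal.
A finite group of rotations with a common axis is cyclic, so $\phi$ is exceptional.
Part (2) therefore follows from Theorem~\ref{thm.general}(2).

It remains to prove part (3). Let $\phi$ be exceptional, and assume ERH.
Then $a_n\in\R$, $N\in\Z$, $\nu\in\{0,2\}$, and $L_p(Z,\theta)^{-1}=1-a_pZ+Z^2$ for $p\nmid N$.

We first recall why $L(s)$ has infinitely many poles in the critical strip.
Otherwise, the converse theorem \cite[Theorem~3.1]{HO}, applied as in \cite[Section~4]{HO}, shows that the $a_n$ are the coefficients of a Maass form of eigenvalue $1/4$ on $\Gamma_0(N)$.
The Euler product makes this form a Hecke eigenform away from $N$.
It is not cuspidal, by \eqref{eq.wirsing}. So its eigenvalues are those of an Eisenstein series, and $\theta$ is a sum of two Dirichlet characters.
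This contradicts $\langle\theta,1\rangle=-1$.
We may therefore fix a pole $\rho\ne1/2$. It lies on the critical line, and $1-\rho$ is also a pole.

Suppose that $\NN_\phi(T)\ll T^{1/2-2\epsilon}$ for all $T$, where $0<\epsilon<1/6$.
On ERH, $L(s)$ is holomorphic for $\Re s>1/2$, and $L(s)\ll(2+|t|)^{o(1)}$ in any half-plane $\Re s\ge\sigma_0>1/2$.
Moving the two contours in \eqref{eq.Rhat} towards the critical line gives $\widehat R(\tau)\lessapprox1$ for $|\tau|\le X$.
By Lemma~\ref{lem.Rhat}, equation \eqref{eq.Q} and Fourier inversion with $T=1/y$, we obtain
\begin{equation}\label{eq.pointwise}
f(z)-g^*(z)\ll y^{-1/2+\epsilon}\qquad(y\to0),
\end{equation}
uniformly for $x$ in compact subsets of $\R\setminus\{0\}$.

Let $q=1+Nj$ be prime, let $a\in\{1,j\}$, and put $\gamma=\lo(-Nj/a)$.
This matrix fixes $g^*$, and $\gamma(a/q+iy)=a+iq^2y+O(y^2)$.
Apply \eqref{eq.pointwise} at both points, together with the trivial bounds for $f$ and its derivative. This gives
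\[
f(a/q+iy)=qf(iq^2y)+O(y^{-1/2+\epsilon}).
\]
Put $C_a(s)=\sum a_n\cos(2\pi an/q)n^{-s}$.
Taking real parts and Mellin transforms, we see that $C_a(s)-q^{1-2s}L(s)$ is holomorphic for $\Re s>1/2-\epsilon$.
So $H_a=C_a/L$ satisfies
\begin{equation}\label{eq.Hvalues}
H_1(\rho)=q^{1-2\rho},\qquad H_j(1-\rho)=q^{2\rho-1}.
\end{equation}

On the other hand,
\[
C_a(s)=\frac{a_qq^{1-s}-1-q^{1-2s}}{q-1}L(s)+\frac1{q-1}\sum_\chi\chi(a)\tau(\bar\chi)L(s,\theta\chi),
\]
where $\chi$ runs over the even non-principal characters modulo $q$ and $\tau(\chi)$ is the Gauss sum.
Each $L(s,\theta\chi)$ has the same gamma factor as $L(s)$, conductor $Nq^2$, and root number $w\chi(N)\tau(\chi)^2/q$; see \cite[Section~4]{HO}.
Since $Nj\equiv-1\bmod q$, these functional equations give
\[
H_1(s)=q^{1-2s}H_j(1-s).
\]
Comparing with \eqref{eq.Hvalues}, we find that $q^{1-2\rho}=1$ for every prime $q\equiv1\bmod N$.
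As $\rho\ne1/2$, this would make the logarithms of two distinct primes commensurable.
This contradiction proves part (3). \qed

\end{document}
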